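\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\iw}{\int_{\omega}}
\newcommand{\Nb}{\bar{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Squeezing through coherent feedback with memory:\\ Sharp limits beyond 3dB}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the steady-state squeezing of a bosonic mode under any quadratic Hamiltonian and any passive linear feedback loop, allowing for delay lines and arbitrarily many auxiliary cavities. If the squeezing rate is $\chi$ and light stored in the loop decays at rate $\mu$ or faster, every quadrature variance exceeds the fraction $\mu/[2(\mu+\chi)]$ of the environmental noise. This bound is sharp, and the 3dB limit for instantaneous loops is its case $\mu=\infty$. If the mode and the loop share a loss rate $\kappa$, the optimal fraction for the pumped quadrature is exactly $4^{-n}\binom{2n}{n}$ at integer $n=\chi/\kappa$, and no quadrature improves on the scaling $n^{-1/2}$. For every $n>1$, passive coherent feedback then outperforms homodyne monitoring of the resonantly pumped mode, but loses to closed-loop measurement feedback by a factor that grows as $\sqrt{n}$.
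\end{abstract}

\maketitle

\noindent{\em Introduction --}
The field emitted by a quantum system can be used to control it in two ways. One may measure the field and act on the outcome \cite{wisebook}, or route it back to the system unmeasured \cite{wiseman94,lloyd00}. Deciding between the two for a given task calls for limits that hold over a whole class of controllers, under the same constraints on loss and drive strength.

Harwood and Serafini obtained such a limit for the steady-state squeezing of one bosonic mode \cite{HS}. They proved that no quadratic Hamiltonian, assisted by any interferometric loop, brings a quadrature variance below half the environmental noise. This extends the familiar 3dB limit of parametric oscillators \cite{collett84}. Since homodyne monitoring can cross that value, they concluded that it is the better strategy when the pump is strong and the detector efficient. Their loops are instantaneous, however, which leaves out the two commonest passive components with a memory: cavities and lengths of fibre.

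Memory is known to matter. Delayed loops reshape the squeezing spectrum of the output field \cite{kraft16,nemet16}. Inside the system, the 3dB limit can be passed by cooling a detuned parametric oscillator through a cavity \cite{lu15}, or by giving a Kerr resonator a steeply frequency-dependent loss \cite{sloan23}, as well as by two-tone reservoir engineering \cite{kronwald13,qin22}. These works analyse particular schemes. Recently Massel derived limits on the sum of the variances of two coupled, parametrically driven modes, one of which may again fall below one half \cite{massel26}. To our knowledge, no optimum has been established over passive controllers of arbitrary size.

In this paper we determine what replaces the 3dB limit for such controllers. We first set two measurement-based benchmarks and work out a loop containing one cavity. We then describe a general passive loop by its memory kernel and prove two limits. The first is fixed by the time for which the loop can store light, and contains the theorem of Ref.~\cite{HS} as a special case. The second applies when all components have a common loss rate, and is attained by an explicit set of cavities. Together they give the optimal squeezing up to a constant factor whenever the pump exceeds the loss rates, and they change the ranking of coherent and measurement-based control.\smallskip

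\noindent{\em The Driven Mode --}
Let $\hat a=(\hat x+i\hat p)/\sqrt2$ with $[\hat x,\hat p]=i$. Up to a phase rotation and linear terms, which do not affect the amount of squeezing, every quadratic Hamiltonian reads
\be
\hat H_S=\Delta\,\hat a^\dagger\hat a-\frac{\chi}{2}\{\hat x,\hat p\}\,.
\ee
We take $\chi>0$ and call $\hat x$ the pumped quadrature. A port of strength $\gamma$ adds $-\gamma\hat a+\sqrt{2\gamma}\,\hat a_{in}$ to $\dd\hat a/\dd t$ and emits $\hat a_{out}=\sqrt{2\gamma}\,\hat a-\hat a_{in}$ \cite{gardiner85}. All our rates refer to amplitudes and are half those of Ref.~\cite{HS}, so ratios of rates can be compared directly. One port, of strength $\kappa\ge0$, represents intrinsic loss and is inaccessible to any controller.

As in Ref.~\cite{HS}, every external input carries thermal white noise with covariance matrix $\Nb$ times the identity, where $\Nb=1$ is the vacuum. For $\hat x_\theta=\hat x\cos\theta+\hat p\sin\theta$, our figure of merit is the steady-state ratio
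\be
v_\theta=2\,{\rm Var}(\hat x_\theta)/\Nb\,.
\ee
The smallest eigenvalue of the mode's covariance matrix is $\Nb\min_\theta v_\theta$, and the theorem of Ref.~\cite{HS} reads $v_\theta>1/2$. Without control and at $\Delta=0$, one has $v_0=\kappa/(\kappa+\chi)$, and stability requires $\chi<\kappa$. Control is therefore of interest when
\be
n=\chi/\kappa>1\,.
\ee

\noindent{\em Measurement-Based Benchmarks --}
Set $\Delta=0$, open a port of strength $\gamma$, and monitor its output $\hat x$ quadrature with an ideal homodyne detector. The conditional variance obeys the Riccati equation \cite{wisebook}
\be
\tfrac12\dot v_0=\kappa+\gamma-(\chi+\kappa+\gamma)v_0-\gamma(1-v_0)^2\,.
\ee
At $\Nb=1$ this is the scheme of Ref.~\cite{HS} with efficiency $\gamma/(\gamma+\kappa)$. The steady state satisfies $\gamma=\chi/(1-v_0)-\kappa/v_0$, so $v_0$ increases with $\gamma$. Stability of $\hat p$ demands $\gamma>\chi-\kappa$, and the infimum over $\gamma$ is
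\be
v_{\rm mon}=\frac{1}{1+\sqrt n}\,. \label{mon}
\ee

One may instead measure the output $\hat p$ quadrature and use the current to displace $\hat p$, as in Refs.~\cite{vinante13,pontin14}. A large enough gain stabilises $\hat p$ for any $\gamma>0$ and leaves the equation for $\hat x$ unchanged. Hence $v_0=(\kappa+\gamma)/(\kappa+\gamma+\chi)$, with infimum
\be
v_{\rm fb}=\frac1{1+n}\,. \label{fb}
\ee

\noindent{\em A Loop with One Cavity --}
Consider an auxiliary cavity $\hat b$ with loss rate $\mu$. Give $\hat a$ two ports of strength $\gamma$ and $\hat b$ two ports of strength $\gamma'$. Let one beam visit $\hat a,\hat b,\hat a,\hat b$ in turn, with a sign flip after the second visit. The input-output relation shows that the damping and noise of these four ports cancel \cite{kockum18,karg19}. What remains is an exchange coupling, which adds $-J\hat b$ to $\dd\hat a/\dd t$ and $J\hat a$ to $\dd\hat b/\dd t$, with $J=2\sqrt{\gamma\gamma'}$. Every coupling used below can be realised as a feedback loop in this way.

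With both modes on resonance, the system is stable if $\chi<\kappa+\mu$ and $J^2>(\chi-\kappa)\mu$. The Lyapunov equation for the two $\hat x$ quadratures gives
\be
v_0=1-\frac{\chi}{\kappa+\mu+\chi}\left[1+\frac{\mu^2}{(\kappa+\chi)\mu+J^2}\right].
\ee
For $\kappa\le\chi<\kappa+\mu$, lowering $J$ to the stability threshold yields
\be
v_0\to\frac{\mu+2\kappa}{2(\mu+\kappa+\chi)}\,, \label{simple}
\ee
which is below $1/2$ whenever $\chi>\kappa$. We shall see that no passive loop can improve on this expression.\smallskip

\noindent{\em General Passive Loops with Memory --}
Eliminating a passive, linear, time-invariant controller leaves a Langevin equation which, in terms of the Laplace variable $s$, reads
\be
Z(s)\,\hat a+\chi\,\hat a^\dagger=\hat\xi\,,\qquad Z(s)=s+K(s)\,. \label{lang}
\ee
The memory kernel $K$ includes the constant $\kappa+i\Delta$. The noise $\hat\xi$ is phase insensitive, and the spectrum of $\langle\{\hat\xi,\hat\xi^\dagger\}\rangle$ is $2\Nb\re K(i\omega)$. For $\mu>0$, we write $K\in\cK(\kappa,\mu)$ if $K$ is bounded for $\re s\ge0$ and
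\be
K \text{ is analytic with } \re K\ge\kappa \text{ for } \re s>-\mu\,. \label{class}
\ee
This expresses that light held in the loop decays at rate $\mu$ or faster. The Supplemental Material \cite{SM} derives these properties for arbitrary networks of cavities, reciprocal or not, and for interferometers with lossy delay lines. The loops of Ref.~\cite{HS} have constant $K$ and satisfy (\ref{class}) for every $\mu$.

For any function $F$, let $\tilde F(s)=F(s^*)^*$ and $\iw F=\int F(i\omega)\,\dd\omega/2\pi$. Equation~(\ref{lang}) and its adjoint have determinant $D=Z\tilde Z-\chi^2$, and the loop is stable when $D$ has no zero with $\re s\ge0$. Solving for $\hat x_\theta$ gives
\be
v_\theta=\iw 2\re K\,|f|^2\,,\quad f=\frac{\tilde Z-\chi u}{D}\,,\quad u=e^{2i\theta}. \label{var}
\ee
For a stable loop, $f$ is analytic for $\re s\ge0$, where $f=1/s+O(s^{-2})$, and
\be
Zf+\chi u\tilde f=1\,. \label{resp}
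\ee
We denote by $v_*$ the infimum of $v_\theta$ over all $\theta$ and all stable $K\in\cK(\kappa,\mu)$. This includes an optimisation over $\Delta$.\smallskip

\noindent{\em Optimal Squeezing at Given Memory --}
Write $v=v_\theta$ and $F_\pm=F(\pm i\omega)$, and define
\be
I=\iw 2\re(u^*f_+f_-)\le\iw2|f|^2\,. \label{Idef}
\ee
We shall evaluate $I$ in two ways. First, multiply Eq.~(\ref{resp}) by $f^*$, take the real part and integrate. Cauchy's theorem gives $\iw2\re f=1$, so that
\be
v=1-\chi I\,. \label{energy}
\ee
Since $v\ge\kappa I$ by (\ref{var}) and (\ref{Idef}), this already implies
\be
v\ge\kappa/(\kappa+\chi)\,. \label{trivial}
\ee

Second, multiply Eq.~(\ref{resp}) at $s=\pm i\omega$ by $f_\mp$ and subtract the two results:
\be
(Z_+-Z_-)f_+f_-+\chi u(|f_-|^2-|f_+|^2)=f_--f_+\,.
\ee
Multiplying by $u^*/(i\omega)$ and taking the real part removes the term in $\chi$. The Kramers--Kronig relation $\iw(f_--f_+)/(i\omega)=f(0)$ then yields
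\be
I=\re[u^*f(0)]-\re\iw\frac{K_+-K_-}{i\omega}\,u^*f_+f_-\,. \label{sum}
\ee

The first term is limited by stability. On the positive real axis $D$ is real, has no zero and tends to $+\infty$. Therefore $D(0)=|K(0)|^2-\chi^2>0$, and
\be
\re[u^*f(0)]\le\frac{|K(0)|-\chi}{|K(0)|^2-\chi^2}<\frac1{2\chi}\,.
\ee
The second term is limited by the memory. The Schwarz--Pick lemma \cite{garnett}, applied to $K-\kappa$ on the half-plane $\re s>-\mu$, states that
\be
\frac{|K_+-K_-|}{|\omega|}\le\frac2\mu\sqrt{(\re K_+-\kappa)(\re K_--\kappa)}\,.
\ee
By the Cauchy--Schwarz inequality, the modulus of the second term is thus at most
\be
\frac1\mu\iw2(\re K-\kappa)|f|^2\le\frac{v-\kappa I}{\mu}\,.
\ee
Hence $(\mu+\kappa)I<\mu/(2\chi)+v$. Substituting $I=(1-v)/\chi$, we obtain our first result: {\em every stable $K\in\cK(\kappa,\mu)$ satisfies}
\be
v_\theta>\frac{\mu+2\kappa}{2(\mu+\kappa+\chi)}\quad\text{\em for all }\theta\,. \label{main1}
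\ee

Letting $\mu\to\infty$ recovers the 3dB limit of Ref.~\cite{HS}. Equation~(\ref{simple}) shows that the bound equals $v_*$ for $\kappa\le\chi<\kappa+\mu$. In the setting of Ref.~\cite{HS}, where all ports are accessible, it is sharp for all $\chi$ and $\mu$:
\be
v_*=\frac{\mu}{2(\mu+\chi)}\qquad(\kappa=0)\,. \label{kzero}
\ee
This value is approached with one weakly coupled, detuned cavity as $\Delta\to\chi$ \cite{SM}. That scheme uses the mechanism of Refs.~\cite{lu15,sloan23}, and Eq.~(\ref{main1}) shows that no further cavities or delays can improve it.\smallskip

\noindent{\em Optimal Squeezing at Given Loss --}
If the system and the controller are made in the same technology, it is natural to take $\mu=\kappa>0$. Equation~(\ref{main1}) then gives $v_*=3/(2n+4)$ for $1\le n<2$. For stronger pumps a second obstruction appears, which we outline here and prove in \cite{SM}.

Let $r=(Z-\chi)/(Z+\chi)$, which has the form of a reflection coefficient, and consider
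\be
\rho=\frac{r+\tilde r}{2}=\frac{D}{(Z+\chi)(\tilde Z+\chi)}\,. \label{rho}
\ee
Whatever the detunings in the network, one finds that $2\chi v_0\ge\iw(1-|\rho|^2)$. Stability forbids zeros of $\rho$ in the right half-plane, which enforces the sum rule $-\iw\ln|\rho|^2=2\chi$. Such Bode--Fano rules are familiar from impedance matching and negative-resistance amplifiers \cite{fano50,kuh61}. Strong squeezing thus needs a deep and narrow dip in $|\rho|$, while loss limits how narrow the dip can be. The best profile turns out to be $|\rho|^2=[\omega^2/(\omega^2+4\kappa^2)]^n$.

This leads to our second result: {\em for $n\ge1$, every stable $K\in\cK(\kappa,\kappa)$ satisfies}
\begin{align}
v_0&\ge\cC(n)=\frac{\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(n+1)}\,, \label{main2}\\
v_\theta&\ge\frac{1}{11\sqrt n}\quad\text{\em for all }\theta\,. \label{main3}
\end{align}
{\em For integer $n$, the infimum of $v_0$ is exactly}
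\be
\cC(n)=\frac1{4^n}\binom{2n}{n}=\frac12,\ \frac38,\ \frac5{16},\ \frac{35}{128},\ \dots \label{ladder}
\ee
{\em For all real $n\ge1$, it lies between $[\pi(n+\frac12)]^{-1/2}$ and $(\pi n)^{-1/2}$.}

The 3dB limit is the first term of this sequence. The $n$th term is reached at $\Delta=0$ by coupling the mode to $n-1$ cavities, with detunings and couplings
\be
\delta_j=\kappa\cot\frac{\pi j}{n}\,,\qquad J_j=\frac{\kappa}{\sin(\pi j/n)}\,,
\ee
for $j=1,\dots,n-1$, as all loss rates decrease to $\kappa$. In this network the $n$ poles of the anti-squeezed quadrature coincide and reach threshold together.

The two results combine to fix the optimum for unequal loss rates \cite{SM}: {\em there is an absolute constant $C$ such that, for $0\le\kappa\le\chi$ and $0<\mu\le\chi$,}
\be
\frac{\Lambda}{17}\le v_*\le C\Lambda\,,\quad \Lambda=\frac{\kappa+\mu}{\chi}+\sqrt{\frac{\min(\kappa,\mu)}{\chi}}\,. \label{scaling}
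\ee

We can now rank the strategies at equal pump and loss. For $\mu=\kappa$ and every $n>1$,
\be
v_{\rm fb}<v_*<v_{\rm mon}\,. \label{rank}
\ee
The first inequality follows from (\ref{main1}), since $3/(2n+4)>1/(1+n)$. For $n<2$ the second reduces to $(2\sqrt n-1)(\sqrt n-1)>0$, and for $n\ge2$ it follows from $\sqrt{\pi n}>1+\sqrt n$. The advantage of monitoring found in Ref.~\cite{HS} therefore disappears once the loop contains cavities as good as the system itself. At large $n$, such a loop wins by a factor of at least $\sqrt\pi$, or about 2.5dB.

On the other hand, Eq.~(\ref{main3}) gives $v_*/v_{\rm fb}\ge\sqrt n/11$. Closed-loop measurement thus has an unbounded advantage over all passive networks with the same loss. The gap closes as the controller becomes lossless: $v_*\to v_{\rm fb}$ when $\mu\to0$ at fixed $n>1$ \cite{SM}.\smallskip

\noindent{\em Conclusions and Summary --}
We have extended the 3dB bound on coherent feedback to passive loops with arbitrary memory. Without intrinsic loss, the optimal variance is given by Eq.~(\ref{kzero}), and one cavity suffices to approach it. With a common loss rate, the optimum for the pumped quadrature follows the sequence (\ref{ladder}), and coherent feedback ranks strictly between the two measurement-based benchmarks.

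As with the 3dB limit itself, these optima are approached at the edge of stability, and they concern linear, time-invariant dynamics. For $n>2$ we have determined the best squeezing of a rotated quadrature only to within a factor $11/\sqrt\pi$. Whether Eq.~(\ref{main2}) holds for every $\theta$ remains open.

\newpage
\widetext

\begin{center}{\bf Supplemental Material}\end{center}

\section{Memory Kernels of Passive Networks}

{\em Networks of cavities.} Let the system be connected to finitely many auxiliary modes $\hat{\boldsymbol b}$ by exchange couplings and instantaneous passive field connections. The vector $\hat{\boldsymbol a}=(\hat a,\hat{\boldsymbol b})^{\sf T}$ obeys
\be
\dd\hat{\boldsymbol a}/\dd t=-L\hat{\boldsymbol a}-\chi(\hat a^\dagger,0)^{\sf T}+B\hat{\boldsymbol a}_{in}\,,\qquad L+L^\dagger=BB^\dagger\,,
\ee
where the second relation preserves the commutators. If the system has an intrinsic loss $\kappa$ and each auxiliary mode has an intrinsic loss of at least $\mu$, then $BB^\dagger\ge2\,{\rm diag}(\kappa,\mu,\dots,\mu)$. In particular, the auxiliary block $s+L_{bb}$ is invertible for $\re s>-\mu$.

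Define the row vector $w=(1,w_b)$ with $w_b=-L_{ab}(s+L_{bb})^{-1}$. Multiplying the transformed equations of motion by $w$ gives Eq.~(\ref{lang}), with $K=L_{aa}+w_bL_{ba}$ and $\hat\xi=wB\hat{\boldsymbol a}_{in}$. Since $wL+s(0,w_b)=(K,0)$, we have
\be
\re K=\tfrac12\|wB\|^2+\re s\,\|w_b\|^2\ge\kappa+(\mu+\re s)\|w_b\|^2\,.
\ee
This proves (\ref{class}), and at $s=i\omega$ it shows that the noise spectrum $\Nb\|wB\|^2$ equals $2\Nb\re K$. Being a proper rational function with no poles in $\re s\ge0$, $K$ is bounded there.

{\em Interferometers with delays.} As in Ref.~\cite{HS}, let the outputs of $l$ ports be mixed with ancillary noise and sent into $m$ further ports, all of strength $\gamma$. We now let the mixing depend on frequency: $\hat{\boldsymbol a}_{in}=E(s)\hat{\boldsymbol a}_{out}+F(s)\hat{\boldsymbol a}_{anc}$, with $EE^\dagger+FF^\dagger$ equal to the identity at $s=i\omega$. The input-output relation gives
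\be
K(s)=\kappa+i\Delta+\gamma\Big[l+m-2\sum_{jk}E_{jk}(s)\Big].
\ee
With $e_l$ the row vector of $l$ ones, the noise spectrum is $2\Nb[\kappa+\gamma\|e_l-e_mE\|^2+\gamma\|e_mF\|^2]=2\Nb\re K$. A line of delay $T$ and power transmission $\eta$ multiplies the field by $\sqrt\eta\,e^{-sT}$. If $\eta\le e^{-2\mu T}$ for every line, $E(s)$ is an analytic contraction for $\re s>-\mu$. Then $|\sum_{jk}E_{jk}|\le\sqrt{lm}$, and $K\in\cK(\kappa,\mu)$.

\section{Two Facts about Analytic Functions}

{\em Decomposition of a reflection dip.} For $d>0$, define
\be
h_d(\omega)=\frac1d\ln\frac{\omega^2+(\kappa+d)^2}{\omega^2+(\kappa-d)^2}\,,\qquad h_0(\omega)=\frac{4\kappa}{\omega^2+\kappa^2}\,.
\ee
Let $\phi$ be analytic with $|\phi|\le1$ for $\re s>-\kappa$. Suppose that $\phi=1-2c\chi/s+O(s^{-2})$ as $s\to+\infty$, with $c>0$, and that all zeros of $\phi$ satisfy $\kappa+\re s\le d_{\max}$. We claim that
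\be
\iw\big(1-|\phi|^{2/c}\big)\ge\inf_{0\le d\le d_{\max}}\int\big(1-e^{-\chi h_d(\omega)}\big)\frac{\dd\omega}{2\pi}\,. \label{jensen}
\ee

Write $s+\kappa=X+iY$, and let $d_j-\kappa+i\nu_j$ be the zeros of $\phi$. A function bounded by one on a half-plane is a Blaschke product times a zero-free function bounded by one. Minus the logarithm of the latter's modulus is a nonnegative harmonic function, and so has a Poisson representation \cite{garnett}. Thus, for some $\beta\ge0$ and some positive measure ${\sf m}$,
\be
-\ln|\phi|^2=\sum_j\ln\frac{(X+d_j)^2+(Y-\nu_j)^2}{(X-d_j)^2+(Y-\nu_j)^2}+\int\frac{4X\,\dd{\sf m}(\nu)}{X^2+(Y-\nu)^2}+\beta X\,.
\ee
Set $Y=0$, multiply by $X$ and let $X\to\infty$. The left side tends to $4c\chi$. Fatou's lemma shows that $\beta=0$ and that $\sum_jd_j$ and ${\sf m}(\mathbb R)$ are finite. The $j$th logarithm is at most $4Xd_j/(X-d_{\max})^2$, so dominated convergence gives $\sum_jd_j+{\sf m}(\mathbb R)=c\chi$. At $X=\kappa$ we therefore have
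\be
-\ln|\phi(i\omega)|^{2/c}=\chi\int h_d(\omega-\nu)\,\dd P(d,\nu)
\ee
for a probability measure $P$ on $[0,d_{\max}]\times\mathbb R$. Jensen's inequality for the concave function $1-e^{-y}$, followed by integration over $\omega$, proves (\ref{jensen}).

{\em A subharmonic estimate.} Here we use the method of subharmonic minorants, which is standard for conjugate-function inequalities \cite{pichorides}. For $q\in\mathbb C$, let $V(q)=|\re\sqrt{1+q^2}|$. This function is continuous. It is locally the modulus of a harmonic function away from $q=\pm i$, where it takes its minimum value zero, so it is subharmonic. Every $q$ can be written as $q=(\tau^{-1}-\tau)/2$ with $0<|\tau|\le1$. Then $\sqrt{1+q^2}=\pm(\tau^{-1}+\tau)/2$, and
\be
\re q=\tfrac12(|\tau|^{-2}-1)\re\tau\,,\qquad V(q)=|\re q|+|\re\tau|\,. \label{jouk}
\ee

Now let $q(s)$ be analytic for $\re s\ge0$ and $O(s^{-2})$ at infinity. The bounded subharmonic function $V(q(s))-1$ lies below the Poisson integral of its boundary values. For real $s>0$ this means $V(q(s))-1\le\iw 2s\,[V(q)-1]/(s^2+\omega^2)$. Multiplying by $s$ and letting $s\to\infty$ gives
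\be
\iw[V(q)-1]\ge0\,. \label{subh}
\ee

We also need a version of Kolmogorov's weak-type inequality. Since $|1-\tau^2|^2=(1+|\tau|^2)^2-4(\re\tau)^2$, the condition $|q|\ge1$ implies $2|\re\tau|\le1-|\tau|^2$, and hence $|\re\tau|\le\sqrt2-1$. By (\ref{jouk}) and (\ref{subh}), $\iw|\re q|\ge\iw(1-|\re\tau|)$. Applying this to $3q$, we find
\be
\iw\mathbf 1_{\{|q|\ge1/3\}}\le\frac{3}{2-\sqrt2}\iw|\re q|\,. \label{weak}
\ee

\section{Lower Bound for the Pumped Quadrature}

Let $K\in\cK(\kappa,\kappa)$ be stable, so that $\re Z>0$ for $\re s>-\kappa$. We begin with identities valid for any $\theta$ with $c=\re u>0$. Define
\be
r=\frac{Z-\chi u^*}{Z+\chi u}\,,\qquad q=\chi(f-\tilde f)\,,\qquad S=\re Z\,|f|^2+\re\tilde Z\,|\tilde f|^2\,.
\ee
The two terms of $S$ are exchanged by $\omega\to-\omega$, so $v_\theta=\iw S$. The function $q$ is analytic for $\re s\ge0$ and is $O(s^{-2})$. Equation~(\ref{resp}) and its tilde conjugate can be rewritten as
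\be
(Z+\chi u)f=1+uq\,,\qquad(\tilde Z+\chi u^*)\tilde f=1-u^*q\,. \label{fq}
\ee
Moreover, $1-|r|^2=4\chi c\re Z/|Z+\chi u|^2$. Hence $|r|\le1$ for $\re s>-\kappa$, and
\be
4\chi c\,S=(1-|r|^2)|1+uq|^2+(1-|\tilde r|^2)|1-u^*q|^2\,. \label{Sr}
\ee

Now take $u=1$. Then $q=\chi(\tilde Z-Z)/D$, and the function $\rho$ of Eq.~(\ref{rho}) satisfies $r=\rho(1-q)$ and $\tilde r=\rho(1+q)$. With $R=|\rho|^2$, Eq.~(\ref{Sr}) and the conditions $|r|,|\tilde r|\le1$ become
\be
2\chi S=1+|q|^2-R\,|1-q^2|^2\,,\qquad0\le R\le1/M\,,\qquad M=\max_\pm|1\pm q|^2\,.
\ee
We claim the pointwise inequality
\be
2\chi S-(1-R)\ge2[V(q)-1]\,. \label{point}
\ee
Its left side is affine in $R$, so it suffices to check the two endpoints. At $R=0$ the left side is $|q|^2$, and the claim follows from $V\le\sqrt{1+|q|^2}\le1+|q|^2/2$. At $R=1/M$ it is $2|\re q|-1+1/M$, so by (\ref{jouk}) we need $(2|\re\tau|-1)M\le1$. Replacing $(q,\tau)$ by $(-q,-\tau)$ if necessary, assume $\re\tau\ge0$, and put $y=1-\tau$. Then $M=|1+q|^2=|2-y^2|^2/(4|\tau|^2)$ and $2\re\tau-1=|\tau|^2-|y|^2$. If the latter is negative there is nothing to prove. Otherwise,
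\be
(2\re\tau-1)M=\frac14\Big(1-\frac{|y|^2}{|\tau|^2}\Big)|2-y^2|^2\le\frac14(1-|y|^2)(2+|y|^2)^2=1-\frac34|y|^4-\frac14|y|^6\le1\,.
\ee
This proves (\ref{point}). Integrating it and using (\ref{subh}), we obtain
\be
2\chi v_0\ge\iw(1-|\rho|^2)\,. \label{vrho}
\ee

The function $\rho$ is bounded by one for $\re s>-\kappa$ and equals $1-2\chi/s+O(s^{-2})$. By stability, it has no zero with $\re s\ge0$. Thus (\ref{jensen}) applies with $c=1$ and $d_{\max}=\kappa$. It remains to show that the infimum there occurs at $d=\kappa$.

For $t>0$, the set $\{\omega:h_d(\omega)>t\}$ is an interval of length
\be
W_d(t)=2\sqrt{\max\{p_d(t),0\}}\,,\qquad p_d(t)=2\kappa d\coth(td/2)-\kappa^2-d^2\,,
\ee
with $d=0$ understood as a limit. For $d\le\kappa$,
\be
\frac{\dd}{\dd t}(p_d-p_\kappa)=-\kappa\left[\frac{d^2}{\sinh^2(td/2)}-\frac{\kappa^2}{\sinh^2(t\kappa/2)}\right]\le0\,.
\ee
Hence there is a $t_0$ such that $W_d-W_\kappa$ is nonnegative for $t<t_0$ and nonpositive for $t>t_0$. Also, $\int_0^\infty W_d\,\dd t=\int h_d\,\dd\omega=4\pi$ for all $d\le\kappa$. Since $\int(1-e^{-\chi h_d})\,\dd\omega=\int_0^\infty\chi e^{-\chi t}W_d\,\dd t$, the excess of this integral over its value at $d=\kappa$ is
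\be
\int_0^\infty\chi\,(e^{-\chi t}-e^{-\chi t_0})(W_d-W_\kappa)\,\dd t\ge0\,.
\ee
Finally, $W_\kappa=4\kappa/\sqrt{e^{\kappa t}-1}$, and the substitution $z=e^{-\kappa t}$ gives
\be
\int\left[1-\Big(\frac{\omega^2}{\omega^2+4\kappa^2}\Big)^{n}\right]\frac{\dd\omega}{2\pi}=\frac{2n\kappa}{\pi}\int_0^1z^{n-1/2}(1-z)^{-1/2}\,\dd z=2n\kappa\,\cC(n)\,. \label{beta}
\ee
Together with (\ref{vrho}), this proves Eq.~(\ref{main2}). The strict log-convexity of the Gamma function gives
\be
[\pi(n+\tfrac12)]^{-1/2}<\cC(n)<(\pi n)^{-1/2}\,. \label{wallis}
\ee

\section{Lower Bound for an Arbitrary Quadrature}

We keep the notation of the previous section and write $v=v_\theta$. If $\re u<0$, replacing $u$ by $-u^*$ decreases $|\tilde Z-\chi u|$, and hence the variance (\ref{var}). By continuity in $\theta$, it is therefore enough to treat $0<c\le1$.

Multiply Eq.~(\ref{resp}) by $f^*$ and its tilde conjugate by $\tilde f^*$, and subtract the real parts. This gives $\re Z|f|^2-\re\tilde Z|\tilde f|^2=\re q/\chi$, so that
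\be
\iw|\re q|\le\chi v\,. \label{comm}
\ee
Let $\psi=1-|r|^{2/c}$. Then $\psi\le1$, and $\psi\le(1-|r|^2)/c$ by Bernoulli's inequality. Equation~(\ref{Sr}) thus gives $\iw\psi\,|1+uq|^2\le2\chi v$. We use this where $|q|<1/3$, and use (\ref{weak}) with (\ref{comm}) elsewhere:
\be
\iw\psi\le\Big(\frac92+\frac3{2-\sqrt2}\Big)\chi v\le10\,\chi v\,. \label{psiup}
\ee

Next we locate the zeros of $r$. For $\re s>0$, Cauchy's formula reads $q(s)=\iw2\re q/(s-i\omega)$, so $|q(s)|\le2\chi v/\re s$. At a zero of $r$ with $\re s>0$ one has $\tilde f=0$, and then $|q|=1$ by (\ref{fq}). All zeros of $r$ therefore satisfy $\re s\le2\chi v$. Since $r=1-2c\chi/s+O(s^{-2})$, inequality (\ref{jensen}) applies to $r$ with $d_{\max}=\kappa+2\chi v$. Using $h_d\ge4\kappa/[\omega^2+(\kappa+d)^2]$ and $1-e^{-y}\ge y/(1+y)$, we find
\be
\iw\psi\ge\int\frac{4\kappa\chi}{\omega^2+4(\kappa+\chi v)^2+4\kappa\chi}\,\frac{\dd\omega}{2\pi}=\frac{\kappa\chi}{\sqrt{\kappa\chi+(\kappa+\chi v)^2}}\,.
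\ee
With $\epsilon=n^{-1/2}\le1$, this and (\ref{psiup}) give
\be
10\,v\ge\frac{\epsilon}{\sqrt{1+(\epsilon+v/\epsilon)^2}}\,.
\ee
Suppose that $v<\epsilon/11$. By (\ref{trivial}), $v\ge\epsilon^2/2$, so $\epsilon<2/11$. The last display then gives $10v\ge11\epsilon/\sqrt{130}>10\epsilon/11$, a contradiction. This proves Eq.~(\ref{main3}).

\section{The Optimal Network at Zero Detuning}

Let $0<\mu\le\kappa\le\chi$ and $g=\chi-\kappa+\mu$. Choose an integer $k>g/\mu$, put $d=g/k<\mu$, and define
\be
\phi(s)=\Big(\frac{s+\mu-d}{s+\mu+d}\Big)^k\,,\qquad G=g\,\frac{1+\phi}{1-\phi}\,.
\ee
The rational function $G$ is odd in $s+\mu$, and $G/s\to1$ at infinity. Its finite poles are the solutions of $\phi=1$, namely $s+\mu=-id\cot(\pi j/k)$ for $j=1,\dots,k-1$. The residues there are $-2g/\phi'=d^2/\sin^2(\pi j/k)$. Therefore $Z=G+\kappa-\mu$ corresponds to
\be
K(s)=\kappa+\sum_{j=1}^{k-1}\frac{d^2/\sin^2(\pi j/k)}{s+\mu+id\cot(\pi j/k)}\in\cK(\kappa,\mu)\,.
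\ee
This is the kernel of $k-1$ cavities with loss $\mu$, detunings $d\cot(\pi j/k)$ and couplings $d/\sin(\pi j/k)$.

Here $\tilde Z=Z$, so $D=(Z-\chi)(Z+\chi)$. The second factor has positive real part for $\re s\ge0$. The first equals $2g\phi/(1-\phi)$ and vanishes only at $s=d-\mu<0$. The loop is thus stable.

For $\theta=0$ we have $f=1/(Z+\chi)$, and Eq.~(\ref{energy}) reads $\iw2|f|^2=(1-v_0)/\chi$. On the imaginary axis, $|Z+\chi|=|G+g+2(\kappa-\mu)|\ge|G+g|$. Hence
\be
v_0\le\frac{\kappa-\mu}{\chi}(1-v_0)+\iw\frac{2\re G}{|G+g|^2}=\frac{\kappa-\mu}{\chi}(1-v_0)+\frac1{2g}\iw(1-|\phi|^2)\,.
\ee
Since $|\phi(i\omega)|^2\ge[\omega^2/(\omega^2+4\mu d)]^k$, Eq.~(\ref{beta}) bounds the last integral by $2k\sqrt{\mu d}\,\cC(k)$. With (\ref{wallis}), we conclude that
\be
v_0\le\frac{\kappa-\mu}{\chi+\kappa-\mu}+\sqrt{\frac{k\mu}{g}}\,\cC(k)<\frac{\kappa-\mu}{\chi+\kappa-\mu}+\sqrt{\frac{\mu}{\pi g}}\,. \label{star}
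\ee

Three statements of the main text follow. For $\mu=\kappa$, we get $v_0<(\pi n)^{-1/2}$ for every real $n\ge1$. For integer $n\ge2$, raise all loss rates to a value $\kappa'$ slightly above $\kappa$ and take $k=n$. The resulting kernel lies in $\cK(\kappa,\kappa)$ and gives $v_0\le\sqrt{\kappa'/\kappa}\,\cC(n)$, which tends to $\cC(n)$. The case $n=1$ needs only the constant kernel $K=\kappa'$. Lastly, as $\mu\to0$ at fixed $\chi>\kappa$, the right side of (\ref{star}) tends to $\kappa/(\kappa+\chi)$, which matches (\ref{trivial}).

\section{One Detuned Cavity}

Take one auxiliary cavity whose loss rate and detuning both equal $\lambda\ge\mu$, and use units in which $\lambda=1$. With $J^2=2j$ and $\Delta=\chi+2j$,
\be
K(s)=\kappa+i(\chi+2j)+\frac{2j}{s+1+i}\,,\qquad\re K(i\omega)=\kappa+\frac{2j}{1+(1+\omega)^2}\,.
\ee
Let $Q=s^2+2s+2$ and $u=-i$. Direct substitution gives
\be
\Pi\equiv DQ=[(s+\kappa)^2+4\chi j+4j^2]\,Q+4j\,[(s+\kappa)(s+1)-\chi-j]\,,\qquad
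f=\frac{(s+\kappa-2ij)\,Q+2j(s+1+i)}{\Pi}\,. \label{quartic}
\ee

{\em Proof of Eq.~(\ref{kzero}).} Take $\kappa=0$ and $\lambda=\mu$, and let $j\to0$ at fixed $\chi$. At $j=0$ we have $\Pi=s^2Q$, with coprime factors. For small $j$, therefore, $\Pi=(s^2+\alpha_1s+\alpha_0)\,Q_j$, where the coefficients are analytic in $j$ and $Q_0=Q$. Matching the constant and linear terms gives
\be
\alpha_0=2\chi j+O(j^2)\,,\qquad\alpha_1=2(1+\chi)j+O(j^2)\,.
\ee
The loop is thus stable for small $j$. Uniformly on the imaginary axis,
\be
f=[1+O(j)]\,\frac{s+O(j)}{s^2+\alpha_1s+\alpha_0}\,.
\ee
We use the standard integrals
\be
\iw\frac{|s|^2}{|s^2+\alpha_1s+\alpha_0|^2}=\frac1{2\alpha_1}\,,\qquad\iw\frac{1}{|s^2+\alpha_1s+\alpha_0|^2}=\frac1{2\alpha_0\alpha_1}\,.
\ee
Since $\re K=O(j)$, the second integral shows that the $O(j)$ term in the numerator of $f$ does not contribute to (\ref{var}) in the limit. In the first integral, frequencies outside any fixed neighbourhood of zero contribute only $O(1)$, so $\re K$ may be replaced by its value $j$ at $\omega=0$. Hence $v_\theta\to\lim j/\alpha_1=1/[2(1+\chi)]$. Restoring units, this is $\mu/[2(\mu+\chi)]$, which matches (\ref{main1}).

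{\em An estimate with intrinsic loss.} Now suppose that $0\le\kappa\le1/\chi$, and choose $j=1/(2\chi)$. As $\chi\to\infty$, the numerator of $f$ in (\ref{quartic}) tends to $sQ$, and
\be
\Pi\to s^4+2s^3+4s^2+4s+2\,,
\ee
coefficient by coefficient and uniformly in $\kappa$. This quartic is Hurwitz, because its coefficients are positive and $2\cdot4\cdot4>4^2+2^2\cdot2$. For all large $\chi$, the loop is therefore stable and $\iw|f|^2$ is bounded by an absolute constant. Also, $\re K(i\omega)\le2/\chi$. Restoring units, there are absolute constants $C_1,\epsilon_1>0$ such that
\be
v_\theta\le C_1\lambda/\chi\qquad\text{whenever}\qquad\sqrt{\kappa\chi}\le\lambda\le\epsilon_1\chi\,. \label{det}
\ee

\section{Scaling for Unequal Loss Rates}

We finally prove Eq.~(\ref{scaling}). For $\kappa,\mu\le\chi$, Eq.~(\ref{main1}) gives $6v_*\ge(\kappa+\mu)/\chi$. With $\kappa_0=\min(\kappa,\mu)$ we have $\cK(\kappa,\mu)\subseteq\cK(\kappa_0,\kappa_0)$ if $\kappa_0>0$, so Eq.~(\ref{main3}) gives $11v_*\ge\sqrt{\kappa_0/\chi}$. This also holds trivially for $\kappa_0=0$. Adding the two inequalities proves the lower bound.

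For the upper bound, the constant kernel $K=\kappa+2\chi$ is stable and shows that $v_*<1$. We may therefore assume that $\Lambda\le\min(\epsilon_1,1/2)$. If $\mu\le\kappa$, then $g\ge\chi/2$, and (\ref{star}) gives $v_*\le\kappa/\chi+\sqrt{2\mu/(\pi\chi)}\le\Lambda$. If $\kappa<\mu$, take $\lambda=\max(\mu,\sqrt{\kappa\chi})\le\Lambda\chi$ in (\ref{det}), which gives $v_*\le C_1\Lambda$.

\end{document}
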